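# Asymptotically exact spin and charge spectra of the weakly coupled Kondo lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the spin and electron spectral functions of the half-filled spin-1/2 Kondo lattice for $J/t\to0$, on the hypercubic lattice of any dimension and with all errors bounded. The local moments have saturated Néel correlations out to distances large compared with $t/J$. Their inelastic weight collapses onto one triplet line, located at $J^2\ln^2(t/J)/(16\pi^2t)$ on the square lattice. The electron weight collapses onto two bands with edges at $\pm J/4$. In two and more dimensions, doping nevertheless sets in at a chemical potential strictly below $J/4$.

---

Heavy-fermion compounds and Kondo insulators are usually described by local moments coupled to a conduction band, with an exchange $J$ smaller than the hopping $t$ [1]. Eder [2] computed the spin and charge excitations of this model by expanding around on-site singlets. His theory reproduces the numerical gaps of the chain for $J/t\ge1$. Like later bond-particle theories [3] it is uncontrolled, and it left the spin dynamics at small $J/t$ open. Here we derive both spectra rigorously in the limit $J/t\to0$.

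The idea is to measure a sparse random set of the moments. This costs little energy and leaves a classical spin texture with weakly correlated quantum fluctuations, so that the texture can be treated exactly and the fluctuations to second order. We borrow the decorrelation by measurement from work on product-state approximations [4], and the second-order step is a Schrieffer–Wolff rotation [5]. Our bound on classical textures is a quantitative form of the Kennedy–Lieb inequality, which also solves the Ising limit of the model [6].

The antiferromagnetic picture of weak coupling is due to Doniach [1]. It underlies a semiclassical theory of the chain [7], a decoupling theory that gives a magnetic scale $J^2\ln(1/J)$ in three dimensions [8], and the mean-field gap $J/4$ used to interpret Monte Carlo data [9]. Earlier rigorous work on the isotropic model concerns the total spin, the signs of correlations and inequalities between gaps [10]. The recent proof of Néel order in the Hubbard model [11], which also uses spin measurements, requires strong coupling. We know of no previous proof of the results below.

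We set $t=1$ and consider

$$H=T+V=\sum_k\epsilon_k c_k^\dagger c_k+J\sum_x\mathbf S_x\cdot\mathbf s_x,\qquad \epsilon_k=-2\sum_{i=1}^d\cos k_i,\tag{1}$$

on a torus with $N=L^d$ sites, $L$ even, and $J>0$. Here $c_x$ is a two-component spinor, $\mathbf s_x=\frac12c_x^\dagger\boldsymbol\sigma c_x$, and $\mathbf S_x$ has spin 1/2. We import one result: by spin reflection positivity [10], the lowest energy $E_0$ over all electron numbers is attained at half filling, where the ground state $\psi$ is a unique singlet. Let $e(\mu)$ be the lowest energy per site of $H_\mu=H-\mu\sum_x(c_x^\dagger c_x-1)$.

Throughout, $J$ is small and $L\ge L_0(J)$. At fixed $J$ the momentum sums below have bounded, piecewise continuous summands, and we replace them by normalized zone integrals $\int_k$. The vanishing fraction of modes with $\epsilon_k=0$ is counted as empty. Constants in $O(\cdot)$ and $\lesssim$ depend only on $d$ unless stated otherwise. Put $\lambda=\ln(1/J)$ and $\kappa=(\ln\lambda)^4/\lambda$, and let $D=\lambda$ for $d=2$ and $D=1$ otherwise. Define

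$$M=\frac J4,\qquad E_k=\sqrt{\epsilon_k^2+M^2},\qquad I=\int_k\frac1{E_k}\asymp\lambda D,\qquad\omega_0=\frac{J^2I}8,\tag{2}$$

$$G(x,\tau)=\int_{k:\,\epsilon_k>0}e^{ik\cdot x-\tau\epsilon_k},\qquad\chi(x)=(-1)^x\int_0^\infty G(x,\tau)^2\,d\tau .\tag{3}$$

The function $\chi$ is the RKKY susceptibility. We will first prove the static results

$$e(\mu)=-\int_kE_k-\tfrac14J^2\chi(0)+O(\kappa J^2)\qquad(|\mu|\le M/300),\tag{4}$$

$$\left|(-1)^x\langle\mathbf S_0\cdot\mathbf S_x\rangle-\tfrac14\right|\lesssim\kappa\,(1+J^2|x|^2)\qquad(x\ne0).\tag{5}$$

From these we obtain the spin spectrum. For every function $F$ with $|F|\le1$ and Lipschitz constant at most 1, and for $|x|\le1/J$,

$$\Big\langle\mathbf S_0\cdot F\Big(\frac{H-E_0}{\omega_0}\Big)\mathbf S_x\Big\rangle=\tfrac14(-1)^xF(0)+\tfrac12\delta_{x,0}F(1)+O(\sqrt\kappa).\tag{6}$$

Thus weight 1/4 is quasielastic at $Q=(\pi,\dots,\pi)$, and weight 1/2 forms a line at $\omega_0$ spread evenly over the zone. With $\rho$ the density of states per spin,

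$$\omega_0\sim\frac{J^2\lambda}{8\pi}\ \ (d=1),\qquad\frac{J^2\lambda^2}{16\pi^2}\ \ (d=2),\qquad\frac{\rho(0)J^2\lambda}4\ \ (d\ge3).\tag{7}$$

The exact electron Green's function $\mathcal G_k(z)$ satisfies, for every fixed $\theta>0$,

$$\sup_{k,\ {\rm Im}\,z\ge\theta J}\ J\left|\mathcal G_k(z)-\frac{z+\epsilon_k}{z^2-E_k^2}\right|\longrightarrow0\qquad(J\to0).\tag{8}$$

Finally, for $d\ge2$ there is a $c_d>0$ such that

$$e(0)-e\big((1-c_d)M\big)\gtrsim J^2 .\tag{9}$$

On the square lattice one may take $c_2=0.05$.

We begin by showing that the electrons stay close to the free Fermi sea. Let $|\mu|\le J$, and let $\langle\cdot\rangle$ be a translation-invariant ground state of $H_\mu$, possibly mixed, equal to $\psi$ for $\mu=0$. The shell $|\epsilon_k|\le s$ has measure $O(sD)$ for $s\ge J$, and any energy window of width $s$ has measure $O(s^{1/2})$. Also

$$\gamma(\tau)^2:=\sum_xG(x,\tau)^2\le G(0,\tau)\lesssim\frac{\ln(2+\tau)}{1+\tau},\tag{10}$$

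where the logarithm is needed only for $d=2$.

Two algebraic facts will be used repeatedly. First, fermion-odd operators with disjoint supports anticommute. If the support of each odd $O_x$ meets at most $n_0$ of the supports, then $A^\dagger A\le\{A,A^\dagger\}$ gives

$$\Big\|\sum_xu_xO_x\Big\|^2\le2n_0\|u\|_2^2\max_x\|O_x\|^2.\tag{11}$$

Second, if the $O_i$ act on the moments and the $d_i$ are linear in the $c$'s, then $A=\sum_iO_id_i$ obeys

$$\{A,A^\dagger\}=\sum_{ij}\Big(O_iO_j^\dagger\{d_i,d_j^\dagger\}-[O_i,O_j^\dagger]\,d_j^\dagger d_i\Big).\tag{12}$$

Let $P$ project on energies within $J$ of the minimum of $H_\mu$, and let $c(u)=\sum_xu_xc_x$. By (11), $[c(u),H_\mu]=c(\epsilon u)+O(J\|u\|_2)$. Suppose that $u$ contains only energies $\epsilon\ge s\ge2J$. Then $e^{-\tau H_\mu}c(e^{-\tau\epsilon}u)e^{\tau H_\mu}P$ vanishes as $\tau\to\infty$, and its derivative has norm $O(Je^{-\tau(s-J)}\|u\|_2)$. Hence

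$$\|c(u)P\|\lesssim(J/s)\|u\|_2 .\tag{13}$$

The same holds for $c(u)^\dagger$ if $\epsilon\le-s$. In particular, mode $k$ is excited with probability $O(J^2/E_k^2)$.

Split $c_x=a_x+b_x^\dagger$ into positive and negative energies, and let $a_x(\tau)$ and $b_x(\tau)$ carry an extra factor $e^{-\tau|\epsilon|}$. These operators have norm $\gamma(\tau)$. Summing (13) over dyadic shells, with the trivial bound for $|\epsilon|<2J$, gives

$$\|a_x(\tau)P\|+\|b_x(\tau)P\|\lesssim\sqrt{JD}.\tag{14}$$

This yields a *replacement rule*. In the expectation of a bounded moment operator times at most four $c$'s and $c^\dagger$'s, the electron factor may be replaced by its Fermi-sea value, with error $O(\sqrt{JD})$. Indeed, after normal ordering every other term has $a$ or $b$ on the right, or $a^\dagger$ or $b^\dagger$ on the left. These estimates apply equally to the ground state of electrons in a static field of size $O(J)$.

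Let $\mathbf s_x^K$ be $\mathbf s_x$ with each $c_k^\dagger c_{k'}$ multiplied by a kernel $K(k,k')$, and let $\mathbf U_x$ act on moment $x$. Then

$$\sum_x\mathbf U_x\cdot\mathbf s_x^K=\frac12\sum_kc_k^\dagger B_k,\qquad B_k=\frac1N\sum_{x,k'}K(k,k')e^{i(k'-k)\cdot x}\,\boldsymbol\sigma\cdot\mathbf U_x\,c_{k'} .$$

For $\epsilon_k<0$ we move $c_k^\dagger$ to the right; the anticommutator vanishes because ${\rm tr}\,\boldsymbol\sigma=0$. Cauchy–Schwarz and (13) then give

$$\Big|\Big\langle\sum_x\mathbf U_x\cdot\mathbf s_x^K\Big\rangle\Big|\lesssim NJI\max_k\langle\{B_k,B_k^\dagger\}\rangle^{1/2}.\tag{15}$$

For $K=1$ and $\mathbf U=\mathbf S$, this and (11) imply

$$|\langle\mathbf S_x\cdot\mathbf s_x\rangle|\lesssim JI.\tag{16}$$

We now introduce the measurement. Select each moment independently with probability $p$, and measure one of its three components, chosen at random. Let $\langle\cdot\rangle_\alpha$ be the state after the record $\alpha$, and let $\mathbb E$ average over records. Define

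$$\mathbf m_x=\langle\mathbf S_x\rangle_\alpha,\quad\mathbf U_x=\mathbf S_x-\mathbf m_x,\quad C^{ab}_{xy}=\langle U_x^aU_y^b\rangle_\alpha,\quad\delta_x=\tfrac14-|\mathbf m_x|^2,\quad\delta=\mathbb E\,\delta_x .$$

On average the measurement multiplies each $\mathbf S_x$ by $1-2p/3$ and leaves the reduced state of the electrons unchanged. So (15) and the replacement rule also hold for $\mathbb E\langle\cdot\rangle_\alpha$. We claim that for some $p\le\lambda^{-4}$,

$$\mathbb E\sum_{y\ne x}|C_{xy}|^2\le\lambda^4,\qquad|C_{xy}|\lesssim\delta_x^{1/2}\quad(y\ne x).\tag{17}$$

Since $S_y^b$ takes two values, measuring it shifts $m_x^a$ by a centered random amount of variance $(C^{ab}_{xy})^2/{\rm Var}(S_y^b)\ge4(C^{ab}_{xy})^2$. The $p$-derivative of $\mathbb E|\mathbf m_x|^2$ is the sum over $y$ of the gains from measuring $y$. The gain from $y=x$ is nonnegative, and $C_{xy}=0$ once $y$ has been measured. The derivative is therefore at least $\frac43\mathbb E\sum_{y\ne x}|C_{xy}|^2$. Integrating up to $\lambda^{-4}$ and using $|\mathbf m_x|^2\le\frac14$ proves the first bound.

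For the second, let $\pi_x$ project moment $x$ along $\mathbf m_x$. Both $\langle1-\pi_x\rangle_\alpha$ and $\|\pi_xU_x^a\pi_x\|$ are at most $\frac12-|\mathbf m_x|\le2\delta_x$, and Cauchy–Schwarz gives the claim. We fix this $p$. By (16), the measurement changes the energy per site by $O(pJ^2I)=O(J^2\lambda^{-2})$.

Next we eliminate the fluctuations $\mathbf U_x$. In the static texture, the electrons have the one-particle Hamiltonian $h=\epsilon+v$ with $v_x=\frac J2\boldsymbol\sigma\cdot\mathbf m_x$. Hence

$$H_\mu=\mathcal E_\mu[\mathbf m]+H_{\mathbf m}+Y,\qquad\mathcal E_\mu[\mathbf m]=-\tfrac12{\rm tr}|h-\mu|,\qquad Y=J\sum_x\mathbf U_x\cdot\mathbf s_x,$$

where $H_{\mathbf m}\ge0$ is a free-electron Hamiltonian with lowest eigenvalue zero. Put $\xi=\epsilon_k-\epsilon_{k'}$ and $\eta=\lambda^{-40}$. Define $Y'$ and $A$ by inserting into $Y$ the kernels $K=\eta^2/(\xi^2+\eta^2)$ and $\xi/(\xi^2+\eta^2)$, respectively. Then $A^\dagger=-A$ and $[T,A]=Y-Y'$.

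To bound $Y'$, apply (12) to $B_k$. Let $\zeta=\int_{k'}K^2\lesssim\eta^{1/2}$. The terms $x=y$, which include all commutators, contribute $O(\zeta)$. The anticommutator kernel has squared $\ell^2$ norm $\int_{k'}K^4\le\zeta$, so by (17) the terms $x\ne y$ contribute $O(\zeta^{1/2}\lambda^2)$. Equation (15) gives

$$|\mathbb E\langle Y'\rangle_\alpha|\lesssim NJ^2I\,\eta^{1/8}\lambda\lesssim NJ^2\lambda^{-2}.\tag{18}$$

Both kernels are integrals of $e^{i\xi s}$ against functions bounded by $e^{-\eta|s|}$, and the real-space kernel of $e^{i\epsilon s}$ has $\ell^1$ norm $O((1+|s|)^d)$. So $Y'$ and $A$ are sums of terms on at most three sites, and the terms touching a given site have total norm at most $J\lambda^C$. Commutators of fixed depth obey the corresponding product bounds. Taylor's formula therefore gives, in operator norm,

$$0\le e^{-A}H_{\mathbf m}e^{A}=H_{\mathbf m}+Y-Y'+J\sum_x[\mathbf m_x\cdot\mathbf s_x,A]+\tfrac12[Y-Y',A]+O(NJ^3\lambda^C).\tag{19}$$

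We apply the replacement rule to the two commutators, at a cost $O(NJ^{5/2}\lambda^C)$. The first then vanishes because $\langle\mathbf U_y\rangle_\alpha=0$. In the second, the Fermi-sea values are proportional to $\delta^{ab}$, so the commutators $[U^a_x,U^b_x]$ drop out. Wick's theorem turns $[Y,A]$ and $[Y-Y',A]$ into $J^2\sum_{xy}\chi_j(x-y)\,\mathbf U_x\cdot\mathbf U_y$, with $j=1$ and $j=2$ respectively, where

$$\hat\chi_j(q)=\int_{k:\ \epsilon_k<0<\epsilon_{k+q}}\frac{(1-K)^j}{\epsilon_{k+q}-\epsilon_k}.\tag{20}$$

For $j=0$ this is the Fourier transform of (3).

By (10), $\|G(\cdot,\tau)^2\|_2\le G(0,\tau)\gamma(\tau)\lesssim(1+\tau)^{-4/3}$. For $\xi>0$ we have $K/\xi=\int_0^\infty(1-\cos\eta\tau)e^{-\xi\tau}d\tau$, and $0\le1-(1-K)^j\le2K$. Parseval's identity thus gives $\|\chi-\chi_j\|_2\lesssim\eta^{1/3}$. Splitting (3) at $\tau=\lambda^{12}$, we can write $\chi_j$ as a part of $\ell^1$ norm $O(\ln^2\lambda)$ plus a part of $\ell^2$ norm $O(\lambda^{-4})$. For $x\ne y$ we use the second bound in (17) on the former part and the first bound on the latter. On site, $\langle\mathbf U_x^2\rangle_\alpha=\frac12+\delta_x$. The result is

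$$e(\mu)\ge N^{-1}\mathbb E\,\mathcal E_\mu[\mathbf m]-\tfrac14J^2\chi(0)-CJ^2\big(\delta^{1/2}\ln^2\lambda+\lambda^{-2}\big).\tag{21}$$

For an upper bound, take any texture with $|\mathbf m_x|=\frac12$. Form the product of the corresponding spin coherent states and a ground state of $H_{\mathbf m}$, and apply $e^{-A}$. Terms linear in $\mathbf U$ have zero expectation, and $C_{xy}=0$ for $x\ne y$. The second-order term $-[Y,A]+\frac12[Y-Y',A]$ is evaluated by (20), so

$$e(\mu)\le N^{-1}\mathcal E_\mu[\mathbf m]-\tfrac14J^2\chi(0)+CJ^2\lambda^{-2}.\tag{22}$$

It remains to bound the energy of a texture with $|\mathbf m_x|\le\frac12$. We have $h^2=\epsilon^2+M^2+X-w$, with $X=\{\epsilon,v\}$ and $w_x=J^2\delta_x/4$. For $\omega>0$ set $\Theta=\epsilon^2+M^2+\omega^2$ and $Z=\Theta^{-1/2}(X-w)\Theta^{-1/2}$. Since $h^2\ge0$ and $\|v\|\le M$, the spectrum of $Z$ lies in $(-1,2]$, where $\ln(1+z)\le z-z^2/5$. Terms linear in $X$ have zero spin trace. Therefore

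$$\mathcal E_0[\mathbf m]+N\int_kE_k=-\frac1{2\pi}\int_0^\infty{\rm tr}\ln(1+Z)\,d\omega\ \ge\ \omega_0\sum_x\delta_x+\frac1{10\pi}\int_0^\infty{\rm tr}Z^2\,d\omega .\tag{23}$$

A chemical potential $|\mu|\le M/300$ uses up at most half of the last term. Time reversal combined with $(-1)^x$ shows that the spectrum of $h$ is symmetric. Hence $\mathcal E_0-\mathcal E_\mu\le n_\mu|\mu|/2$, where $n_\mu$ counts the eigenvalues in $(-|\mu|,|\mu|)$. On their span, $h^2+\omega^2\le\Theta/2$ as forms for $\omega\le M/2$. Min–max gives ${\rm tr}Z^2\ge n_\mu/4$ there, so the last term of (23) is at least $n_\mu M/(80\pi)$.

With $\mathbf m_q=N^{-1}\sum_xe^{-iq\cdot x}\mathbf m_x$, the bound ${\rm tr}Z^2\ge{\rm tr}(\Theta^{-1}X)^2$ gives

$$\int_0^\infty{\rm tr}Z^2d\omega\ge\frac\pi4NJ^2\sum_q|\mathbf m_{Q+q}|^2\,\Phi(q),\qquad\Phi(q)=\int_k\frac{(\epsilon_{k+q}-\epsilon_k)^2}{E_kE_{k+q}(E_k+E_{k+q})}.\tag{24}$$

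We claim $\Phi(q)\gtrsim\min(1,|q|^2/J^2)$ on $[-\pi,\pi]^d$. The denominator is bounded above, so $\Phi\gtrsim|q|^2$, which suffices for $q$ outside a fixed neighborhood of zero. For small $q$, put $s=\max(|q|,J)$ and consider a fixed neighborhood of the Fermi point $k_i=\pm\pi/2$, with the signs of the $q_i$. Its part with $|\epsilon_k|\le s$ has measure $\gtrsim s$. There the numerator is $\gtrsim|q|^2$ and the denominator is $\lesssim s^3$, which proves the claim.

The Néel texture has $\mathcal E_\mu=-N\int_kE_k$ for $|\mu|\le M$. We insert it in (22) and compare with (21)–(24). Since $\omega_0\gtrsim J^2\lambda$, the error in (21) is at most $\omega_0\delta/2+O(\kappa J^2)$. This proves (4), together with

$$\delta\lesssim\kappa/\lambda,\qquad\mathbb E\sum_q|\mathbf m_{Q+q}|^2\min(1,|q|^2/J^2)\lesssim\kappa.\tag{25}$$

For $x\ne0$, translation invariance gives

$$(1-\tfrac23p)^2\langle\mathbf S_0\cdot\mathbf S_x\rangle=(-1)^x\,\mathbb E\sum_q|\mathbf m_{Q+q}|^2\cos(q\cdot x)+\mathbb E\,{\rm tr}\,C_{0x}.$$

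The weights in the sum add up to $\frac14-\delta$, and the last term is $O(\delta^{1/2})=O(\kappa)$. Thus (25) proves (5).

We turn to the dynamics at $\mu=0$. Fix $\Lambda\ge4$, take a cube $\Omega$ of even side $\ell=\Lambda/J+O(1)$, and define its Néel vector and the deviations from it,

$$\mathbf n=\frac2{|\Omega|}\sum_{y\in\Omega}(-1)^y\mathbf S_y,\qquad\mathbf f_x=2\mathbf S_x-(-1)^x\mathbf n .$$

The components of $\mathbf n$ commute with each other and with each $\mathbf S_x$ up to $O(1/|\Omega|)$. For $x,y$ within distance $\ell$ of the cube, (5) gives

$$\langle\mathbf n^2\rangle=1+O(\kappa),\qquad\langle2\mathbf S_x\cdot\mathbf n\rangle=(-1)^x+O(\kappa),\qquad\langle\mathbf f_x\cdot\mathbf f_y\rangle=2\delta_{xy}+O(\kappa),\tag{26}$$

with constants depending on $\Lambda$. Addition of the two sublattice spins shows $\mathbf n^2\le1+4/|\Omega|$. Also $(2\mathbf S_x\cdot\mathbf n)^2=\mathbf n^2+O(1/|\Omega|)$. Hence

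$$\mathbf n^2\psi=\psi+O(\sqrt\kappa),\qquad2\mathbf S_x\cdot\mathbf n\,\psi=(-1)^x\psi+O(\sqrt\kappa).\tag{27}$$

To find the triplet line, take $\Lambda=4$ and center $\Omega$ at the origin. We first show that at low energy the electron spin is fixed by the moments. Let $\chi_J$ be (3) with the integral stopped at $\tau=1/J$. For any component $O$ of $\mathbf S_x$,

$$PO\,\mathbf s_xP=-J\,PO\sum_y\chi_J(y-x)\,\mathbf S_y\,P+O(JD).\tag{28}$$

To prove this, set

$$\mathbf R=\frac12\int_0^{1/J}\big[a_x^\dagger(\tau)\boldsymbol\sigma b_x^\dagger(\tau)-{\rm H.c.}\big]d\tau ,\qquad[H,O\mathbf R]=O[T,\mathbf R]+[V,O]\mathbf R+O[V,\mathbf R].$$

We place the last identity between two factors $P$. By (10) and (14), $\|PO\mathbf RP\|\lesssim\sqrt{JD}\int_0^{1/J}\gamma\,d\tau\lesssim D$, so the left side is $O(JD)$.

In the first term on the right, $[T,\cdot]$ acts on $a^\dagger\boldsymbol\sigma b^\dagger$ as $-\partial_\tau$. The endpoint $\tau=1/J$ has norm $O(JD)$. The endpoint $\tau=0$ gives $\mathbf s_x$ up to terms $a^\dagger a$ and $b^\dagger b$, which contribute $O(JD)$ by (14).

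In the second term, $[V,O]$ acts on site $x$ and has norm $O(J)$. In the creation part of $\mathbf R$ we move $a_x^\dagger(\tau)$ to the left, at a cost $O(J\int G(0,\tau)\gamma\,d\tau)=O(J)$. Equation (14) then bounds this term by $O(JD)$.

In the third term, $[V,a_x^\dagger(\tau)]$ and $[V,b_x^\dagger(\tau)]$ have norm $O(J\gamma)$ by (11). We move the remaining bare creation operator to the left, and treat the adjoint part correspondingly. The reordered terms are $O(JD)$. The anticommutators form an operator on the moments alone, which equals the Fermi-sea value of $[V,\mathbf R]$. As in (20), that value is $J\sum_y\chi_J(y-x)\mathbf S_y$. This proves (28).

The kernel $\chi_J$ has $\ell^2$ norm $O(1)$, and

$$\sum_y(-1)^y\chi_J(y)=\|\chi_J\|_1=\int_{k:\,\epsilon_k>0}\frac{1-e^{-2\epsilon_k/J}}{2\epsilon_k}=\frac I4+O(D).$$

The Fourier transform of $G(\cdot,\tau)$ is bounded and has uniformly bounded variation along coordinate lines. Thus $\sum_yG(y,\tau)^2(1-\cos qy_i)\lesssim|q|$. Averaging over $0<q<2\sqrt d\,J$ gives $\sum_{|y|>1/J}G(y,\tau)^2\lesssim J$, so distances beyond $1/J$ contribute $O(1)$ to $\|\chi_J\|_1$. At shorter distances we substitute $2\mathbf S_y=(-1)^y\mathbf n+\mathbf f_y$ and use (26). For $x\in\Omega$ this yields

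$$\sum_y\chi_J(y-x)\mathbf S_y\psi=\tfrac18I(-1)^x\mathbf n\psi+O(I\sqrt\kappa).$$

Since $[H,\mathbf S_x]=iJ\,\mathbf S_x\times\mathbf s_x$, Eq. (28) now gives

$$(H-E_0)P\mathbf S_x\psi=-i\omega_0(-1)^xP\,\mathbf S_x\times\mathbf n\,\psi+O(\omega_0\sqrt\kappa).$$

For spin 1/2 one has exactly $\mathbf S_x(2\mathbf S_x\cdot\mathbf n)=\frac12\mathbf n-i\,\mathbf S_x\times\mathbf n$. By (27), the main term on the right can thus be replaced by $\frac12\omega_0P\mathbf f_x\psi$. We take the staggered average over $\Omega$, which annihilates $\mathbf f_x$, and then subtract it. This gives

$$(H-E_0)P\mathbf n\psi=O(\omega_0\sqrt\kappa),\qquad(H-E_0-\omega_0)P\mathbf f_x\psi=O(\omega_0\sqrt\kappa).\tag{29}$$

The double commutator identity reads

$$\langle\mathbf S_x\cdot(H-E_0)\mathbf S_y\rangle+{\rm c.c.}=-2J\delta_{xy}\langle\mathbf S_x\cdot\mathbf s_x\rangle .\tag{30}$$

With (16) it shows that $\|(1-P)\mathbf S_x\psi\|^2\lesssim JI\ll\kappa$. So $F((H-E_0)/\omega_0)$ multiplies $\mathbf n\psi$ by $F(0)$ and $\mathbf f_x\psi$ by $F(1)$, up to $O(\sqrt\kappa)$. Together with (26), this proves (6).

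For the electrons we use the scalar product $(A,B)=\frac12\sum_\sigma\langle\{A_\sigma^\dagger,B_\sigma\}\rangle$ on odd spinor operators, with seminorm $\|\cdot\|_*$. The map $\mathcal LA=[A,H]$ is self-adjoint for it, and $\mathcal G_k(z)=(c_k,(z-\mathcal L)^{-1}c_k)$. We fix $\Lambda$ and an integer $j$. Constants may depend on both, except in errors displayed as powers of $\Lambda$ or $j$.

Let $\phi\ge0$ be a product of tent functions supported in $\Omega$, with $\|\phi\|_2=1$, $\sum\phi\asymp\ell^{d/2}$ and $\|\nabla\phi\|_2\lesssim1/\ell$. Put $u_x^\pm=(\pm1)^xe^{-ik\cdot x}\phi_x$, $c^\pm=c(u^\pm)$ and $\hat n=\boldsymbol\sigma\cdot\mathbf n$. For a polynomial $g$ let

$$\Xi^\pm[g]=\sum_xu_x^\pm\,\boldsymbol\sigma\cdot\mathbf f_x\,(g(\epsilon)c)_x .$$

By (11), $\Xi^\pm[g]=O(1)$ and $[\Xi^\pm[g],V]=O(J)$ in operator norm. The equation of motion is

$$(\mathcal L\mp\epsilon_k)c^\pm=M\hat nc^\mp+M\,\Xi^\pm[1]+O(J/\Lambda).$$

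Define polynomials $\Pi_\pm$ and $g_\pm$ by

$$\Pi_\pm(\epsilon)=\big[1-(\epsilon\mp\epsilon_k)^2/16d^2\big]^j=1-(\epsilon\mp\epsilon_k)g_\pm(\epsilon).$$

The dressed operators $\tilde c^\pm=c^\pm-M\,\Xi^\pm[g_\pm]$ then satisfy

$$(\mathcal L\mp\epsilon_k)\tilde c^\pm=M\hat n\tilde c^\mp+M\,\Xi^\pm[\Pi_\pm]+O(J/\Lambda)+O(J^2).\tag{31}$$

Apply (12) to $\Xi^\pm[\Pi_\pm]$. The zone integral of $\Pi_\pm^2$ is $O(j^{-1/4})$, uniformly in $k$. Since $[f_x^a,f_y^b]=O(\delta_{xy}+1/|\Omega|)$, the commutator terms have this size. By (26), the other terms are $O(j^{-1/4})+O(\kappa)$. Hence $\|\Xi^\pm[\Pi_\pm]\|_*\le O(j^{-1/8})+o(1)$.

We also need the equation for $\hat n\tilde c^-$. Multiplying (31) by $\hat n$ preserves these error bounds up to an absolute factor, because $\mathbf n$ is bounded and commutes with $\Xi^-[\Pi_-]$ up to $O(|\Omega|^{-1/2})$. There are two further terms, $M(\hat n^2-1)\tilde c^+$ and $[\hat n,H]\tilde c^-$. In each, the two factors commute up to $o(J)$, so it suffices to estimate the even factor on $\psi$.

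For the first term this is (27). For the second, $[\mathbf n,H]/J$ is an average of the operators $\pm2i\,\mathbf S_y\times\mathbf s_y$ over $\Omega$. The Fermi-sea correlations of $\mathbf s_y$ and $\mathbf s_{y'}$ are $O(G(y-y',0)^2)$, which is summable. By the replacement rule, the mean square of this average is $O(1/|\Omega|+\sqrt{JD})$.

Thus $\mathcal L$ acts on the pair $(\tilde c^+,\hat n\tilde c^-)$ as the matrix

$$\mathsf h=\begin{pmatrix}\epsilon_k&M\\M&-\epsilon_k\end{pmatrix},$$

with errors of seminorm at most $\beta J$, where $\beta=O(\Lambda^{-1})+O(j^{-1/8})+o(1)$.

Now sum over the $N$ translates of $\Omega$ and $\phi$, and divide by $N^{1/2}\sum\phi$. Each term is supported within distance $2j+1$ of its cube, so it is orthogonal to all but $O(\ell^d)$ others. The errors therefore grow only by a factor depending on $d$. The first operator becomes $c_k+O(J)$. The second has overlap $O(J)$ with $c_k$, since ${\rm tr}\,\hat n=0$. The resolvent identity gives

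$$\mathcal G_k(z)=\big[(z-\mathsf h)^{-1}\big]_{11}+O(J/{\rm Im}\,z)+O\big(\beta J/({\rm Im}\,z)^2\big).$$

Letting $J\to0$ and then $\Lambda,j\to\infty$ proves (8).

To prove (9) we use a spiral, as suggested by theories of doped antiferromagnets [12]. Take $\mathbf m_x=\frac12(-1)^x(\cos\varphi_x,\sin\varphi_x,0)$ with $\varphi_x=q\sum_ix_i$. The eigenvalues of $h$ are $-W_k\pm E_k'$, where

$$W_k=2\sin\tfrac q2\sum_i\sin k_i,\qquad E_k'=\sqrt{\epsilon_k^2\cos^2\tfrac q2+M^2}.$$

Hence $\mathcal E_\mu/N=-\int_k\max(E_k',|\mu+W_k|)$. Since $0\le E_k-E_k'\le q^2|\epsilon_k|/8$, Eqs. (4) and (22) give

$$e(0)-e(\mu)\ge\int_k(\mu+W_k-E_k)_+-\frac{q^2}8\int_k|\epsilon_k|-O(\kappa J^2).$$

Set $q=\vartheta M+O(1/L)$ and $\mu=(1-c_d)M$. We use $E_k\le M+\epsilon_k^2/2M$, integrate across the Fermi surface and apply Fatou's lemma:

$$\liminf_{J\to0}\frac{e(0)-e(\mu)}{M^2}\ge\frac{4\sqrt2}3\int_k\delta(\epsilon_k)\Big(\vartheta\sum_i\sin k_i-c_d\Big)_+^{3/2}-\frac{\vartheta^2}8\int_k|\epsilon_k| .\tag{32}$$

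For $c_d=\vartheta/2$, the neighborhood of $k_i=\pi/2$ contributes $\gtrsim\vartheta^{3/2}$. The right side is therefore positive for small $\vartheta$.

On the square lattice take $\vartheta=\frac14$ and $c_2=\frac1{20}$. Since $\int_k|\epsilon_k|=16/\pi^2$, the subtracted term is $1/8\pi^2$. In the first term keep only the side $k_1+k_2=\pi$, whose measure is $dk_1/(8\pi^2\sin k_1)$. We use $(s-c)_+^{3/2}\ge s^{3/2}-\frac32cs^{1/2}$ and the beta integrals $\int_0^\pi\sin^{1/2}k\,dk>2.39$ and $\int_0^\pi\sin^{-1/2}k\,dk<5.25$. The first term then exceeds $1.06/8\pi^2$, which completes the proof of (9).

We can now compare with earlier calculations. At the free Fermi surface, the bands of Ref. [2] lie at $\pm3J/4$ for any renormalization of the hopping. By (8) the weight is actually at $\pm J/4$ for small $J$, which confirms the magnetic interpretation of the Monte Carlo data [9]. In particular, adding one electron costs at most $(1+o(1))J/4$. The triplet of Ref. [2] is built on the local energy $J$, whereas by (6) the line moves to the much smaller scale (7). The spin gap is smaller still. The state $\mathbf n\psi$ is a triplet, so (16), (26) and (30) give $\Delta_s\lesssim\omega_0J^d$. Finally, (4) and concavity show that the doping is only $O(\kappa J)$ for $|\mu|\le M/600$, while (9) shows that the half-filled plateau ends inside the spectral gap. The value $J/4$ therefore describes the one-electron spectrum but overestimates the threshold for doping.

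To summarize, we have obtained the ground-state energy through order $J^2$, the spin correlations on the scale $t/J$, and the limiting spin and electron spectra of the weakly coupled half-filled Kondo lattice in every dimension. These results locate all but a vanishing fraction of the spectral weight. They do not exclude states of vanishing weight below $J/4$, and they prove neither a lower bound on a strict gap nor order at infinite distance. The dispersion inside the triplet line is not resolved, and the error bounds decrease only logarithmically, so they give no numerical accuracy at $J\approx t$. Extending (5) to all distances for $d\ge2$ remains open; the multiscale method of Ref. [11] may offer a route.
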